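# Classical field ensembles that are exactly stationary in the quantum one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the quantum and thermal fluctuations of a uniform one-dimensional Bose gas can be held together in a stationary ensemble of classical fields. The positive-P extension of the stochastic Gross-Pitaevskii equation (SGPE) contains both kinds, but cannot be run long enough to reach equilibrium. We construct density matrices that commute exactly with the Hamiltonian, for any interaction strength $g$ and density $n$, and have the momentum tail of a classical field at temperature $T$. For $k_BT>gn/2$ they are mixtures of coherent states, sampled by an Itô equation in space for a single bounded field. This threshold is optimal, because no classical field ensemble below it is stationary. In the constructed states, bunching turns into antibunching at exactly the same point, at every coupling. In the quasicondensate regime we prove, with an error bound, that their pair correlation is the sum of the SGPE result and the $T=0$ quench contribution. The states are not Gibbs states, and we show that no classical field ensemble is.

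## 1. Introduction

A degenerate Bose gas at nonzero temperature is often described by a random complex field. Such c-field methods [1], including the SGPE [2,3], treat thermal fluctuations nonperturbatively and do not need a condensate. They omit quantum fluctuations. As a result, an ensemble that is in equilibrium classically starts to change once it is evolved with the quantum Hamiltonian.

Świsłocki and Deuar [4] restored the quantum fluctuations by mapping the master equation behind the SGPE onto the positive-P representation [5]. Their equations describe a quench at nonzero temperature. Their simulations also indicated that correlations can be estimated by adding a $T=0$ quench contribution to the SGPE result. Two limitations remained. Noise amplification ends a simulation after a few interaction times $\hbar/gn$, which excludes equilibrium calculations. Also, the SGPE initial state produces a spurious transient even when nothing is quenched, and this was their leading inaccuracy.

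It is natural to ask whether any c-field ensemble is stationary under the full quantum dynamics. Here we answer this for the uniform one-dimensional gas, and give an equation that generates such ensembles directly.

Several other approaches address parts of the problem. Extended Bogoliubov theory [6] needs small density fluctuations. The truncated Wigner method [7,8] carries quantum fluctuations but approximates the dynamics. The regularized SGPE [9] corrects the high-energy occupations while still discarding the quantum noise. Complex Langevin sampling [10] gives thermal averages from an imaginary-time path integral. Rigorous derivations of c-field ensembles and their dynamics [11,12] concern the classical limit. The Bethe ansatz gives local correlations in arbitrary stationary states [13], and the steady state after a quench from a pure condensate [14] or in the semiclassical limit [15]. To our knowledge, none of these provides a c-field ensemble that is exactly stationary at nonzero coupling.

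We use several existing ideas. Thermal c-fields in one dimension are governed by a transfer operator [16], which Beck, Mazets and Schweigler turned into an Itô equation in space [17]. Our density matrices have continuous matrix product form [18]. They factorize into oscillator traces of the kind used for Baxter Q-operators [19,20], and a Q-operator for the present gas is constructed in [21]. The telescoping argument of section 3.2 goes back to Sutherland [22]. What is new is that a product of two such traces is the moment function of an ordinary diffusion, together with the sharp threshold and the correlations that follow.

Section 2 sets out the c-field description and derives a condition that every stationary ensemble must obey. Section 3 constructs the stationary states and the equation that samples them. Section 4 obtains their correlations and compares them with the estimates of [4].

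## 2. The c-field description

### 2.1. Summary of the model

We use units $\hbar=2m=k_B=1$ and write $c=g/2>0$. On a ring of length $L$, the Hamiltonian is [23]

$$
\hat H=\int_0^L dx\left[\partial_x\hat\psi^\dagger\,\partial_x\hat\psi+c\,\hat\psi^{\dagger2}\hat\psi^2\right],\qquad
H_N=-\sum_i\partial_{x_i}^2+2c\sum_{i<i'}\delta(x_i-x_{i'}),
\tag{1}
$$

where $H_N$ is its $N$-particle part. The healing length is $\xi=(cn)^{-1/2}$, and $\gamma_{LL}=c/n$.

The Bethe eigenfunctions of $H_N$ form a complete orthogonal set [24], and each energy level has finite degeneracy. They are continuous, are finite sums of plane waves in each ordering of the coordinates, and obey

$$
(\partial_{x_2}-\partial_{x_1})f=cf\qquad\text{at }x_2=x_1+0 .
\tag{2}
$$

A *c-field ensemble* is a mixture of coherent states, $\hat\rho=\mathbb E\,|\phi\rangle\langle\phi|$, where $\phi(x)$ is a random square-integrable field. Averaging over the global phase preserves stationarity, so we assume this has been done. The $N$-particle block of $\hat\rho$ is then

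$$
\rho_N(\mathbf x;\mathbf y)=\frac1{N!}\,\mathbb E\Big[e^{-\|\phi\|^2}\prod_{i=1}^N\phi(x_i)\phi^*(y_i)\Big].
\tag{3}
$$

We assign a temperature to the ensemble through the roughness of its fields:

$$
\Theta_h=\frac1h\int_0^L|\phi(x+h)-\phi(x)|^2dx,\qquad T=\lim_{h\to0^+}\frac{\mathbb E\,\Theta_h}{L}.
\tag{4}
$$

A momentum distribution with the Rayleigh-Jeans tail $T/k^2$ gives this value of $T$. For the SGPE without a cutoff it is the bath temperature.

### 2.2. Fluctuations in the SGPE

The SGPE equilibrium has the weight $\exp[-T^{-1}\int(|\partial_x\phi|^2+c|\phi|^4-\mu|\phi|^2)dx]$. With $\phi=\sqrt r\,e^{i\theta}$, the generator of its transfer operator is [16,17]

$$
\mathcal K_{\rm cl}=T\,\partial_r r\,\partial_r+\frac{T}{4r}\,\partial_\theta^2-\frac{cr^2-\mu r}{T}.
\tag{5}
$$

Consider a quasicondensate prepared in this ensemble and then evolved quantum mechanically. For the short-range pair correlation that settles after the transient, the estimate of [4] reads, in the continuum,

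$$
g^{(2)}(x)\approx1+\left[\frac{T}{2n\sqrt{cn}}-\frac{\sqrt{\gamma_{LL}}}{2}\right]e^{-2|x|/\xi}.
\tag{6}
$$

The first term in brackets is thermal, and the second is the $T=0$ quench result. The corresponding estimate for $g^{(1)}(x)$ adds $c/4$ to its thermal decay rate $T/4n$ inside the sound cone.

### 2.3. A limit on all c-field ensembles

Suppose that a c-field ensemble commutes with $\hat H$. We make one regularity assumption, that $\Theta_h$ is uniformly integrable as $h\to0$. It holds, for example, if $\mathbb E\,\Theta_h^2$ stays bounded or if $\mathbb E\,\Theta_h\to0$. We will show that then

$$
T\ge cn=gn/2 .
\tag{7}
$$

For a smooth function $\chi$ with $|\chi|\le1$, define

$$
S_h=\frac1h\int\chi(x)\,[\phi(x+h)-\phi(x)]^2dx ,\qquad |S_h|\le\Theta_h .
$$

Let $f$ be an eigenfunction of $H_N$ with $N\ge2$, and put $X=e^{-\|\phi\|^2}\int f(\mathbf y)\prod_i\phi^*(y_i)\,d\mathbf y$. The function $v(\mathbf x)=\mathbb E[X\prod_i\phi(x_i)]$ equals $N!\,\rho_Nf$. It therefore lies in the same eigenspace as $f$, and obeys (2). Writing $\mathbf w$ for the last $N-2$ coordinates,

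$$
v(x+h,x+h,\mathbf w)-2v(x,x+h,\mathbf w)+v(x,x,\mathbf w)=-ch\,v(x,x,\mathbf w)+O(h^2).
$$

The error is $O(h)$ if some $w_i$ lies between $x$ and $x+h$, but such $\mathbf w$ have measure $O(h)$.

Integrate this against $\chi(x)/h$ and plane waves in $\mathbf w$. Fixing the separation of the first two arguments is legitimate because translations are continuous in $L^2$. We obtain

$$
\mathbb E\Big[XY\Big(S_h+c\int\chi\phi^2dx\Big)\Big]\to0
\tag{8}
$$

for any product $Y$ of $N-2$ Fourier amplitudes of $\phi$. Since $|XY|$ is bounded by a constant times $\|f\|$, completeness extends (8) to every symmetric square-integrable $f$.

By uniform integrability, $S_h$ has weak limit points $S$ in $L^1$ of the ensemble. For each of them, $e^{-\|\phi\|^2}(S+c\int\chi\phi^2)$ is orthogonal to every monomial in the Fourier amplitudes and their conjugates. Equation (8) shows this when there are two more conjugates than amplitudes, and phase invariance shows it otherwise. A finite complex measure carrying this Gaussian factor is determined by its moments. Hence

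$$
S_h\to-c\int\chi\,\phi^2dx\qquad\text{weakly in }L^1 .
\tag{9}
$$

Now take a subsequence along which $\Theta_h$ has a weak limit $\Theta$. Then $c|\int\chi\phi^2|\le\Theta$ almost surely. The supremum over a countable dense set of $\chi$ gives $c\|\phi\|^2\le\Theta$, and the average of this is (7).

An ensemble with finite kinetic energy has $T=0$ in (4), so it is stationary only if it is the vacuum. This excludes all ensembles with a momentum cutoff. It also shows that the quantum Gibbs state, whose kinetic energy is finite, is never a c-field ensemble.

The SGPE ensemble without a cutoff fails as well. Locally it is a circular complex Brownian motion, for which $S_h\to0$, contradicting (9). A stationary ensemble needs *squeezed* spatial noise, with $(d\phi)^2=-c\phi^2dx$.

## 3. Stationary ensembles

### 3.1. Formalism

Write $\partial=\partial/\partial\phi$ and $\partial^*=\partial/\partial\phi^*$. For $T>0$ and real $u$, define on polynomials in $\phi,\phi^*$ the operator

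$$
\mathcal G=T\partial\partial^*-u(\phi\partial+\phi^*\partial^*)-\frac c2\left(\phi^2\partial^2+\phi^{*2}\partial^{*2}\right).
\tag{10}
$$

Its last term is the squeezing required by (9). On monomials,

$$
\mathcal G\,\phi^j\phi^{*l}=Tjl\,\phi^{j-1}\phi^{*(l-1)}-(e_j+e_l)\,\phi^j\phi^{*l},\qquad e_j=uj+\tfrac c2j(j-1).
\tag{11}
$$

For operators $X_a$ placed at points $z_1\le\dots\le z_s$ of the ring, let

$$
\langle\!\langle X_1(z_1)\cdots X_s(z_s)\rangle\!\rangle_{\mathcal G}
={\rm Tr}\left[X_1e^{(z_2-z_1)\mathcal G}X_2\cdots X_s\,e^{(L-z_s+z_1)\mathcal G}\right].
$$

The trace is taken in the monomial basis, and factors are always sorted by position. Our state is $\hat\rho=Z^{-1}\bigoplus_NR_N$, where

$$
R_N(\mathbf x;\mathbf y)=\frac1{N!}\Big\langle\!\!\Big\langle\prod_{i=1}^N\phi(x_i)\phi^*(y_i)\Big\rangle\!\!\Big\rangle_{\mathcal G}.
\tag{12}
$$

To see that this is a density matrix, expand in the term $T\partial\partial^*$. The degrees $(j,l)$ must return to their starting values, so only the $N$th order contributes, and they stay within $N$ of those values. Because $e_j\sim cj^2/2$, the trace converges like a Gaussian sum. This remains true after any number of position derivatives, and justifies cyclic permutations under the trace.

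At $N$th order the variables $\phi$ and $\phi^*$ decouple:

$$
R_N(\mathbf x;\mathbf y)=T^N\int d\mathbf w\;Q(\mathbf x;\mathbf w)\,Q(\mathbf y;\mathbf w).
\tag{13}
$$

Here $N!\,Q$ is the real one-variable trace with $\phi$ at the $x_i$, $\partial$ at the $w_i$, and propagator $\phi^j\mapsto e^{-ze_j}\phi^j$. Thus $R_N$ is real, symmetric and positive semidefinite.

Tracing out particles inserts $\phi\phi^*$ at arbitrary points. These insertions sum to the Dyson series of $\mathcal K=\mathcal G+\phi\phi^*$, in which all terms are nonnegative. Therefore

$$
Z={\rm Tr}\,e^{L\mathcal K},\qquad
\Big\langle\prod_i\hat\psi^\dagger(y_i)\prod_i\hat\psi(x_i)\Big\rangle=\frac1Z\Big\langle\!\!\Big\langle\prod_i\phi(x_i)\phi^*(y_i)\Big\rangle\!\!\Big\rangle_{\mathcal K}.
\tag{14}
$$

Take $|j,l\rangle=T^{-(j+l)/4}\phi^j\phi^{*l}/\sqrt{j!\,l!}$ as an orthonormal basis of two oscillators. Then $\phi=T^{1/4}a_1^\dagger$, $\phi^*=T^{1/4}a_2^\dagger$, and

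$$
\mathcal K=\sqrt T\,(a_1a_2+a_1^\dagger a_2^\dagger)-e_j-e_l .
\tag{15}
$$

This operator is self-adjoint. Its first term is bounded by $\sqrt T(j+l+1)$, so $Z$ is finite.

The difference $j-l$ is conserved by $\mathcal K$. Let $J$ be the tridiagonal matrix of the sector $j=l$. By the Perron-Frobenius theorem, its largest eigenvalue $p$ is simple and has a positive normalized eigenvector $\Omega$:

$$
\sqrt T\left[(j+1)\Omega_{j+1}+j\,\Omega_{j-1}\right]=(p+2e_j)\,\Omega_j .
\tag{16}
$$

The other sectors lie strictly lower. Indeed, let $v_j$ be the normalized positive leading eigenvector on the states $|j+d,j\rangle$, with $d>0$. Since $2\sqrt{(j+d+1)(j+1)}<(j+d+1)+(j+1)$, its eigenvalue is less than the mean of the expectations of $J$ in $v$ and in $v$ shifted by $d$. Both are at most $p$.

As $L\to\infty$, every correlation function (14) therefore tends to

$$
\langle\Omega|X_1e^{(z_2-z_1)(\mathcal K-p)}X_2\cdots X_s|\Omega\rangle .
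\tag{17}
$$

### 3.2. Stationarity

We now show that $[\hat H,\hat\rho]=0$ for all $L,c,T>0$ and all real $u$.

Differentiating (12) with respect to the position of a factor $X$ replaces it by $[\mathcal G,X]$. From (10),

$$
[\mathcal G,\phi]=T\partial^*-u\phi-c\phi^2\partial,\qquad
[[\mathcal G,\phi],\phi]=-c\phi^2,\qquad [[\mathcal G,\phi],\phi^*]=T .
\tag{18}
$$

Introduce $\Lambda=\phi\partial-\phi^*\partial^*$ and

$$
\mathcal M=\Lambda\left[u^2-uc+\frac{c^2}{6}(1-\Lambda^2)-c\,\mathcal G\right].
$$

Both commute with $\mathcal G$. The key identity is

$$
[\mathcal G,[\mathcal G,\phi]]=\phi\,(u+c\phi\partial)^2+cT\left(\phi^*\partial^{*2}-2\phi\,\partial\partial^*\right)=[\mathcal M,\phi].
\tag{19}
$$

The first equality follows from (18), using

$$
[\mathcal G,\partial^*]=u\partial^*+c\phi^*\partial^{*2},\qquad
[\mathcal G,\phi^2\partial]=2T\phi\,\partial\partial^*-\phi^2\partial\,(u+c\phi\partial).
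$$

The second follows from $[\Lambda,\phi]=\phi$ and

$$
[\Lambda^3,\phi]=\phi(3\Lambda^2+3\Lambda+1),\qquad
[\Lambda\mathcal G,\phi]=[\mathcal G,\phi](\Lambda+1)+\phi\,\mathcal G .
$$

Exchanging $\phi$ and $\phi^*$ reverses the sign of $\mathcal M$, so $[\mathcal G,[\mathcal G,\phi^*]]=-[\mathcal M,\phi^*]$.

The kernel $R_N$ is continuous, because $\phi$ and $\phi^*$ commute. It is also smooth up to the boundary of each ordering of its $2N$ arguments. The distribution $(H_N^{\mathbf x}-H_N^{\mathbf y})R_N$ thus has three kinds of terms, and each vanishes.

(i) *Within an ordering.* The operator $\sum_i(\partial_{x_i}^2-\partial_{y_i}^2)$ replaces each factor in turn by its commutator with $\mathcal M$. Since $\mathcal M$ commutes with the propagators, the sum telescopes to the trace of a commutator, which is zero.

(ii) *Where two of the $x_i$ meet.* At $x_2=x_1+0$, the derivative $\partial_{x_2}-\partial_{x_1}$ inserts $-[[\mathcal G,\phi],\phi]=c\phi^2$. This is condition (2), so the delta function from the kinetic term cancels the interaction. The same holds for the $y_i$.

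(iii) *Where $x_i$ meets $y_{i'}$.* By continuity, the tangential derivative $(\partial_{x_i}+\partial_{y_{i'}})R_N$ has no jump. Hence $\partial_{x_i}^2R_N$ and $\partial_{y_{i'}}^2R_N$ contain the same delta function, which cancels in the difference.

So $(H_N^{\mathbf x}-H_N^{\mathbf y})R_N=0$. As the kernel is Lipschitz, this identity extends from smooth test functions to eigenfunctions $f,f'$ of $H_N$. It gives $(E_f-E_{f'})\langle f|R_N|f'\rangle=0$, which proves stationarity.

The last relation in (18), with cyclicity of the trace, also gives $\langle\hat\psi^\dagger(h)\hat\psi(0)\rangle=n-T|h|/2+O(h^2)$. The parameter $T$ is therefore the temperature defined in (4).

### 3.3. Stochastic equations

Now let $u>c/2$. In the variables $\phi=\sqrt r\,e^{i\theta}$,

$$
\mathcal G=r(T-cr)\,\partial_r^2+(T-2ur)\,\partial_r+\Big(\frac T{4r}+\frac c4\Big)\partial_\theta^2 .
\tag{20}
$$

This generates a diffusion in the disc $r\le T/c$, of the polynomial type studied in [25]. It is the case $\Psi=1$ of the Itô equations

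$$
\begin{aligned}
dr&=\Big[T-2ur+2r(T-cr)\frac{\Psi'(r)}{\Psi(r)}\Big]dx+\sqrt{2r(T-cr)}\;dW_1,\\
d\theta&=\sqrt{T/2r}\;dW_2+\sqrt{c/2}\;dW_3 ,
\end{aligned}
\tag{21}
$$

where the $W_a$ are independent real Wiener processes in $x$.

For smooth positive $\Psi$, the radial equation has a Lipschitz drift and a noise coefficient that is Hölder continuous with exponent $1/2$. Its solution is therefore unique [26]. The drift points inwards at both ends of $[0,T/c]$, so the solution stays in this interval for all $x$. Near $r=0$ it behaves as the squared modulus of a planar Brownian motion, and does not hit zero. For $\Psi=1$, Itô's formula shows that the transition operator equals $e^{x\mathcal G}$ on polynomials. Hence $e^{x\mathcal G}$ preserves positivity.

Integration by parts shows that (20) is symmetric with respect to the finite measure

$$
d\nu=(T-cr)^{2u/c-2}\,dr\,d\theta .
$$

By (11), it has a complete set of polynomial eigenfunctions with eigenvalues $-(e_j+e_l)$. So $e^{x\mathcal G}$ is a trace-class operator on $L^2(\nu)$ with a nonnegative kernel.

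The trace in (12) may be taken in $L^2(\nu)$. This is because the eigenpolynomials and monomials are related by a triangular transformation. When truncated at degree $K$, the two traces differ only by terms with degrees within $2N$ of $K$. Those terms are bounded by a power of $K$ times a Gaussian in $K$.

Traces of products of nonnegative kernels are nonnegative. They define a finite positive measure $\mathcal W$ on periodic fields with $|\phi|^2\le T/c$, whose moments are the $N!\,R_N$. Triple commutators of $\mathcal G$ with $\phi,\phi^*$ vanish, so the fourth moment of $\phi(x+h)-\phi(x)$ is $O(h^2)$. The fields are therefore continuous, and meet the regularity assumption of section 2.3.

Comparison with (3) now shows that **for $u>c/2$ the stationary state is exactly a c-field ensemble**, with probability measure $Z^{-1}e^{\|\phi\|^2}d\mathcal W$.

As $L\to\infty$, the weight $e^{\|\phi\|^2}$ becomes a drift, as in [17]. The function

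$$
\Psi(r)=\sum_{j\ge0}\frac{\Omega_j\,r^j}{j!\,T^{j/2}}
\tag{22}
$$

is entire, is positive for $r\ge0$, and satisfies $\mathcal K\Psi=p\Psi$. It is therefore the leading eigenfunction in $L^2(\nu)$. The limiting field is the stationary Markov process with generator $\Psi^{-1}(\mathcal K-p)\Psi$, which is (21) with this $\Psi$. In terms of the complex field,

$$
\boxed{\;d\phi=\Big[-u+(T-c|\phi|^2)\frac{\Psi'}{\Psi}\Big]\phi\,dx+\sqrt{T-c|\phi|^2}\;d\eta+i\sqrt c\,\phi\,dW\;}
\tag{23}
$$

Here $W$ is a real Wiener process, and $\eta$ is an independent complex one with $|d\eta|^2=dx$ and $(d\eta)^2=0$. The starting value is drawn from the normalized distribution $\Psi^2d\nu$.

To generate a sample, one solves the tridiagonal problem (16) once and then integrates (23) along $x$. The effort is linear in the length of the sample. There are no weights, no second field and no equilibration time. The field is bounded, so all local estimators have finite variance.

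### 3.4. Comparison with the SGPE

Conjugating $\mathcal K$ by $(T-cr)^{u/c-1}$ and dropping the constant $u-c$ gives

$$
\partial_r\,r(T-cr)\,\partial_r+\Big(\frac T{4r}+\frac c4\Big)\partial_\theta^2-\frac{cr^2-\mu r}{T-cr},\qquad \mu=T-(u-c)^2 .
\tag{24}
$$

Compared with (5), the temperature is replaced by $T-cr$ in the two density terms, and the phase diffuses at an additional constant rate. These two changes make the ensemble stationary at every coupling.

The SGPE is invariant under $c\to\lambda c$, $T\to T/\lambda$, $r\to r/\lambda$ at fixed $\mu$ [4]. Under this scaling both changes are proportional to $\lambda$, so the coefficients of (24) tend to those of (5) as $\lambda\to0$. This holds for either sign of $\mu$, including the crossover to the ideal gas where density fluctuations are large.

The state is of Rayleigh-Jeans type. For $u>0$ and $L\to\infty$, its one-particle block $R_1$ is $T/(k^2+u^2)$ in momentum space, a linearized Boltzmann factor.

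Samples can be used as initial conditions for the positive-P equations of [4], with both fields set equal to $\phi$. For the isolated uniform gas, nothing then evolves unless the Hamiltonian is changed. In the example of [4], the spurious transient in $g^{(2)}(0)$ was about $0.009$, against a thermal signal of $0.012$. With the present ensemble it is exactly zero in the continuum.

## 4. Investigation of the correlations

We now take $L\to\infty$ and allow any real $u$. Define

$$
B_j=\sqrt T\,(j+1)\frac{\Omega_{j+1}}{\Omega_j},\qquad D_j=\sqrt T\,j\,\frac{\Omega_{j-1}}{\Omega_j}.
$$

By (16), these satisfy

$$
B_j+D_j=p+2e_j,\qquad B_{j-1}D_j=Tj^2 .
\tag{25}
$$

In this section $\langle\cdot\rangle$ denotes an average over $j$ with weights $\Omega_j^2$. The operator $\phi\phi^*$ sends $\Omega$ to $D\Omega$, and its adjoint sends $\Omega$ to $B\Omega$. Equation (17) gives

$$
n=\langle B\rangle=\langle D\rangle,\qquad
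n^2\big[g^{(2)}(x)-1\big]=(B-n)\Omega\cdot e^{-|x|(p-J)}(D-n)\Omega .
\tag{26}
$$

In particular, $n^2[g^{(2)}(0)-1]$ is the covariance of $B$ and $D$.

### 4.1. Onset of antibunching

The estimate (6) changes sign at $T=cn$. We show that in the stationary states this is exact at every coupling:

$$
{\rm sgn}\big[g^{(2)}(0)-1\big]={\rm sgn}(T-cn)={\rm sgn}(u-c/2).
\tag{27}
$$

For $u>c/2$, the density $r$ is a nonconstant random variable on $[0,T/c]$. Hence $n<T/c$ and $g^{(2)}(0)>1$.

For $u=c/2$, equation (16) is solved by $\Omega_j\propto(\sqrt T/c)^j/j!$. Then $B_j=T/c$, so $n=T/c$ and $g^{(2)}(x)=1$ for all $x$.

For $u<c/2$, put $\beta_j=cB_j/T$ and $s_j=1-1/\beta_j$. Equation (25) becomes

$$
\frac Tc\,\beta_j-cj^2s_{j-1}=p+(2u-c)j ,
\tag{28}
$$

where the second term is absent at $j=0$.

First, $\beta_j>1$ for all $j$. Otherwise, take a maximal run $j_1\le j\le j_2$ on which $\beta_j\le1$. If $j_2$ is finite, subtract (28) at $j_1$ from (28) at $j_2+1$. The left side is positive and the right side is negative, a contradiction. If $j_2=\infty$, the left side of (28) stays positive for $j>j_1$, while the right side tends to $-\infty$.

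Second, $\beta_j$ is strictly decreasing. Write $\Delta\beta_j=\beta_j-\beta_{j-1}$, which has the same sign as $\Delta s_j$. The second difference of (28) is

$$
\frac T{c^2}\,(\Delta\beta_{j+1}-\Delta\beta_j)=(j+1)^2\Delta s_j-(j-1)^2\Delta s_{j-1}+2s_{j-1},\qquad j\ge1 .
$$

Suppose that $\Delta\beta_j\ge0$ on a finite maximal run $j_1\le j\le j_2$, and sum over it. The left side is negative. The right side is

$$
(j_2+1)^2\Delta s_{j_2}-(j_1-1)^2\Delta s_{j_1-1}+\sum_{j=j_1}^{j_2-1}(2j+1)\Delta s_j+2\sum_{j=j_1}^{j_2}s_{j-1}>0 ,
$$

a contradiction. On an infinite run, $s_j$ would stay above a positive constant. Then (28) would make $\beta_j$ grow like $j^2$, so that $\Omega_{j+1}/\Omega_j\to\infty$, contradicting normalization.

It follows that $n=\langle B\rangle>T/c$. Moreover, $B_j$ decreases while $D_j=Tj^2/B_{j-1}$ increases, so their covariance is negative. This proves (27).

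Every density occurs. Since $p$ is simple, $n$ is continuous in $u$. For $u>c/2$, the bound $p\ge0$ and (25) give $u\langle j\rangle\le\langle e_j\rangle\le n<T/c$. The Cauchy-Schwarz inequality gives $n^2\le T\langle j\rangle\langle j+1\rangle$, so $n\to0$ as $u\to\infty$. The next subsection shows that $n\to\infty$ as $u\to-\infty$.

Thus, on any sufficiently long ring, (12) supplies a stationary c-field ensemble for each pair $(n,T)$ with $T>gn/2$. **The bound (7) is sharp.** The three initial temperatures of [4], which have $T/gn=0.62$, $1.24$ and $1.91$ at the trap centre, all lie in this range.

Two cases are elementary. For $T\to0$ at fixed $u>0$, equation (16) gives $g^{(2)}(0)\to4u/(2u+c)$. This agrees with the two-body result $2\Delta k^2/(\Delta k^2+c^2)$, averaged over a Lorentzian distribution of the momentum difference $\Delta k$ with half-width $2u$.

For $u=0$, equation (16) is solved by $\Omega_j\propto(j+\alpha)\alpha^j/j!$, with $\alpha=\sqrt T/c$ and $p=c\alpha(\alpha+1)$. This gives

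$$
\gamma_{LL}=\frac{2}{\alpha(2\alpha+1)},\qquad g^{(2)}(0)=1-\frac1{(2\alpha+1)^2},
\tag{29}
$$

which runs from weak coupling to complete antibunching.

### 4.2. Addition of quantum and thermal fluctuations

Assume that $j_*=(\sqrt T-u+c/2)/c$ is positive, and define

$$
n_0=\sqrt T\,j_*,\qquad \kappa=\sqrt{cn_0},\qquad \sigma^2=\frac\kappa c=\frac{n_0}{\kappa},\qquad
\epsilon=\frac{T+cn_0}{n_0\kappa}=\frac{\sigma^2}{j_*^2}+\frac1{\sigma^2}.
$$

Small $\epsilon$ is the quasicondensate regime. We will prove that, as $\epsilon\to0$, the density is $n=n_0[1+O(\epsilon^{1/2})]$ and

$$
\boxed{\;g^{(2)}(x)=1+\left[\frac{T}{2n\sqrt{cn}}-\frac{\sqrt{\gamma_{LL}}}{2}\right]e^{-2|x|/\xi}+O(\epsilon^{5/4})\;}
\tag{30}
$$

The error is uniform in $x$ and in the ratio $T/cn$. The magnitudes of the two terms in brackets add up to about $\epsilon/2$, so the error is of higher order.

Put $q=j-j_*$. For any normalized vector $v$, one has $v\cdot Jv=cj_*^2+\sqrt T-\mathcal E(v)$, where

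$$
\mathcal E(v)=\sqrt T\sum_j(j+1)(v_{j+1}-v_j)^2+c\sum_jq^2v_j^2 .
$$

So $\Omega$ minimizes $\mathcal E$. Call the minimum $E$, and set $F_j=E-cq^2$. Then

$$
B_j+D_j=\sqrt T\,(2j+1)-F_j,\qquad \langle F\rangle\ge0 .
\tag{31}
$$

For the trial vector $v_j\propto e^{-q^2/2\sigma^2}$, each term of $\mathcal E$ equals $\frac\kappa2[1+O(\epsilon)]$. Hence $E\le\kappa[1+O(\epsilon)]$ and $\langle q^2\rangle=O(\sigma^2)$. The average of (31) now gives the stated value of $n$.

The eigenvalue equation also gives $\mathcal E(q\Omega)=E\langle q^2\rangle+n$. The left side is at least $c\langle q^4\rangle$, so $\langle q^4\rangle=O(\sigma^4)$ and $\langle F^2\rangle=O(\kappa^2)$.

From the definitions of $B$ and $D$,

$$
\langle B^2\rangle=T\langle j^2\rangle,\qquad \langle D^2\rangle=T\langle(j+1)^2\rangle,\qquad \langle j(D-B)\rangle=n .
$$

The first two relations and (31) yield

$$
U\equiv\langle(D-B)^2\rangle=T+2\sqrt T\langle(2j+1)F\rangle-\langle F^2\rangle=4n_0\big[\langle F\rangle+O(\epsilon^{1/2}\kappa)\big].
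$$

Let $V$ be the variance of $j$, so that $cV+\langle F\rangle\le E$. The third relation and the Cauchy-Schwarz inequality give

$$
n^2\le VU=\frac{n_0}{c}\big[4cV\langle F\rangle+O(\epsilon^{1/2}\kappa^2)\big]\le\frac{n_0}{c}\big[E^2+O(\epsilon^{1/2}\kappa^2)\big]\le n^2\big[1+O(\epsilon^{1/2})\big].
$$

All of these inequalities are therefore nearly saturated. In particular, $(cV-\langle F\rangle)^2=O(\epsilon^{1/2}\kappa^2)$, and

$$
V=\tfrac12\sigma^2\big[1+O(\epsilon^{1/4})\big],\qquad U-n^2/V=O(\epsilon^{1/2}\kappa^2\sigma^2).
\tag{32}
$$

Consider the vector $w=(j-\langle j\rangle)\Omega$, whose squared norm is $V$. Equation (16) gives $(p-J)w=(D-B)\Omega$. The component of this along $w$ is $(n/V)w$, and the remainder has squared norm $U-n^2/V$. By (32) and (31), with errors measured in norm,

$$
(p-J)w=(D-B)\Omega=2\kappa w+O(\epsilon^{1/4}\kappa\sigma),\qquad
(D+B-2n)\Omega=2\sqrt T\,w+O(\kappa).
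$$

Thus $(D-n)\Omega$ and $(B-n)\Omega$ equal $(\sqrt T+\kappa)w$ and $(\sqrt T-\kappa)w$, up to $O(\epsilon^{1/4}(\sqrt T+\kappa)\sigma)$.

Finally, $p-J\ge0$, and $|e^{-a|x|}-e^{-2\kappa|x|}|\le|a-2\kappa|/\kappa$ for all $a\ge0$. The spectral theorem then gives $e^{-|x|(p-J)}w=e^{-2\kappa|x|}w+O(\epsilon^{1/4}\sigma)$. Substituting into (26),

$$
n^2\big[g^{(2)}(x)-1\big]=\tfrac12\sigma^2(T-\kappa^2)\,e^{-2\kappa|x|}+O\big(\epsilon^{1/4}\sigma^2(T+\kappa^2)\big).
$$

Dividing by $n^2$ and replacing $n_0$ by $n$ proves (30).

To leading order, then, the stationary state has precisely the pair correlation (6) that was seen to emerge in [4]. Outside the quasicondensate regime the additive rule fails in magnitude, as (29) shows for small $\alpha$. There it is replaced by the exact expression (26).

### 4.3. Phase correlations

For $u>c/2$, equations (21) show that phase differences are Gaussian once the density profile is fixed. Averaging over $W_2$ and $W_3$ gives

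$$
g^{(1)}(x)=e^{-c|x|/4}\;\frac1n\,\mathbb E\left[\sqrt{r(0)\,r(x)}\;\exp\Big(-\int_0^{|x|}\frac{T\,dz}{4r(z)}\Big)\right].
\tag{33}
$$

The second factor has the same form as in the SGPE, but is evaluated with the density process (21). The first factor is the additional decay rate $c/4$ estimated in [4]. Here it separates exactly, at any coupling and for arbitrarily large density fluctuations.

## 5. Conclusions

We have constructed exactly stationary states of the one-dimensional Bose gas that contain both quantum and thermal fluctuations. They exist at every coupling and density, and all their equal-time correlations follow from the tridiagonal operator (15). For $k_BT>gn/2$ they are c-field ensembles, generated by the single-field equation (23). Below that temperature no stationary c-field ensemble exists, and the constructed states are antibunched.

For the uniform gas, this goes beyond [4] in three ways. A stationary state is obtained with no limit on simulation time. It provides initial conditions that are free of the spurious transient. Its pair correlation obeys the additive rule with a proved error bound, and its exact form is known where that rule fails.

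The results have definite limits. The states are not Gibbs states, and they have the $T/k^2$ tail and infinite kinetic energy of the SGPE without a cutoff. Section 2.3 shows that infinite kinetic energy and a departure from the Gibbs state are unavoidable for stationary c-fields. We have not shown that an SGPE ensemble relaxes to one of these states, only that their correlations match its estimated late-time values at leading order. The construction also assumes an isolated gas without a trap, and it does not lengthen the positive-P simulation time after a quench.
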